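# Tiling triangles by congruent triangles, and the multiplication table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős asked for which $N$ some triangle can be cut into $N$ congruent triangles. We prove that the number of such $N\le x$ has order $x(\log x)^{-\delta}(\log\log x)^{-3/2}$, where $\delta=0.086\ldots$ is the constant of the multiplication table problem. We also describe these $N$ up to a bounded square factor, apart from $O(x^{1/2+\varepsilon})$ exceptions. The main ingredient is a new construction for tiles with $3\alpha+2\beta=\pi$.

## 1. Introduction

Call $N$ a *tile count* if some triangle $T$ can be cut into $N$ triangles congruent to one triangle $R$, the *tile*. Reflections are allowed, and tilings need not be edge to edge. Erdős asked for the set $\mathcal N$ of tile counts ([11]; Erdős Problem 634). For a set $\mathcal S$ of positive integers, $\mathcal S(x)$ denotes the number of its elements up to $x$.

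### Previous results

Sums of two squares, and three or six times a square, are tile counts [2, 7, 10]. Laczkovich [8, 9] listed the possible shapes of $T$ and $R$. Beeson and Zhang [4] completed the proof that, outside the classical cases, $R$ has commensurable sides. Beeson and Roşu [3] determined the primes in $\mathcal N$.

Beeson [1, 2] and Zhang [12] gave necessary conditions and constructions for individual shapes. Further results of Bonfioli, Harries and Paliy are cited here as reported in [1].

These works give $\mathcal N(x)\gg x/\sqrt{\log x}$, from the sums of two squares. I know of no better published lower bound, and of no published proof that $\mathcal N$ has density zero.

### New results

Put
$$\delta=1-\frac{1+\log\log2}{\log 2}=0.08607\ldots,\qquad L(x)=(\log x)^{\delta}(\log\log x)^{3/2}.$$

**Theorem 1.** For large $x$,
$$\mathcal N(x)\asymp \frac{x}{L(x)}.$$

Thus almost no integer is a tile count, and almost no tile count is a sum of two squares. The proof shows that all but $O(x/\sqrt{\log x})$ tile counts come from two families of isosceles triangles.

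Let $\mathcal Q$ be the set of positive integers of one of the forms $X^2+Y^2$, $2X^2-Y^2$, $3X^2-Y^2$, and let
$$\mathcal M=\{t^2de:\ t,d,e\text{ positive integers},\ d\le e\le 6td\}.$$

**Theorem 2.**

(a) For every $\varepsilon>0$, all but $O_\varepsilon(x^{1/2+\varepsilon})$ tile counts $N\le x$ lie in $\mathcal M\cup\mathcal Q$.

(b) There is an absolute positive integer $C$ such that $C^2N$ is a tile count for every $N\in\mathcal M\cup\mathcal Q$.

Both theorems rest on the case studied in [1], in which the angles $\alpha,\beta,\gamma$ of $R$ satisfy $3\alpha+2\beta=\pi$. If $T$ is not similar to $R$, then by [1] we may take the sides opposite these angles to be
$$(a,b,c)=(mk,\ k^2-m^2,\ k^2),\qquad 0<m<k,\quad \gcd(m,k)=1,$$
and $T$ has one of five shapes. Paliy solved the shape $(2\alpha,\alpha,2\beta)$: its tile counts are the numbers $t^2(b+c)(b+2c)$.

For the other four shapes, put
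$$n=\Big\lceil\frac m{k-m}\Big\rceil,\qquad t_0=3n+(2n+1)\frac km .$$
Since $n<k/(k-m)$, we have
$$t_0<\frac{3k}m+\frac{5k}{k-m}.\tag{1}$$

**Theorem 3.** Each triangle below can be tiled by $R$ if $t$ is an integer satisfying the stated inequality.

| Triangle | Angles | Sides | $N$ | Condition |
|---|---|---|---|---|
| $\Theta_t$ | $\alpha+\beta,\ \alpha+\beta,\ \alpha$ | $t(kb,\ kb,\ mb)$ | $t^2b$ | $t\ge t_0$ |
| $W_t$ | $2\alpha,\ \beta,\ \alpha+\beta$ | $t(m(b+c),\ kb,\ kc)$ | $t^2(b+c)$ | $t\ge nk/m$ |
| $I_t$ | $\beta,\ \beta,\ 3\alpha$ | $t(kc,\ kc,\ m(b+2c))$ | $t^2(b+2c)$ | $t\ge nk/m$ |
| $J_t$ | $\alpha,\ \alpha,\ \alpha+2\beta$ | $t(bc,\ bc,\ b(b+c))$ | $t^2b(b+c)$ | $t\ge t_0/k$ |

Conversely, a tiling of $\Theta_t$ requires $t\ge\max(k/m,\ mk/b)\ge t_0/20$.

It was known that $t$ must be an integer, by Beeson for $W_t,I_t$ and by Bonfioli for $\Theta_t,J_t$. Bonfioli also proved $t\ge 2k/m$ for $\Theta_t$.

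The point of Theorem 3 is that $t_0$ and $nk/m$ depend only on the real number $m/k$, and not on its denominator. For example, $100(k^2-m^2)$ is a tile count whenever $3/7\le m/k\le1/2$. The general constructions in [1] for the first three rows need $t\ge k$, and such tilings give only $O(x^{3/4})$ counts up to $x$.

Theorem 3 has two further consequences.

* In [1] it is conjectured that $J_t$ is tileable exactly when $t\ge2$. This is false. By (1), if $\min(m,k-m)\ge8$, then $J_t$ is tileable for every $t\ge1$. A smaller counterexample is $(m,k)=(5,11)$, with $t=1$ and $N=20832$.
* For $1/3\le m/k\le1/2$, the triangles $W_t$ and $I_t$ are tileable for all $t\ge3$, while $t=1$ is impossible by [3]. This includes the counts 63 and 99, first found by Bonfioli's computer search.

## 2. Two grids

In Sections 2 and 3, fix $m<k$ and put $s=m/k$. "Tileable" means tileable by $R$. For a positive integer $\lambda$, the enlarged tile $\lambda R$ has its usual tiling by $\lambda^2$ tiles.

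Since $n(1-s)\ge s$, we have
$$s(i+1)\le i\quad(i\ge n),\qquad\qquad n(1/s-s)\ge1+s.\tag{2}$$

Use oblique coordinates $(u,v)$ whose two basis vectors have length $mk^2$ and enclose the angle $\pi-\beta$. The words horizontal, vertical, slope and rectangle refer to these coordinates. The triangles
$$(0,0),\ (\tfrac1k,0),\ (\tfrac1k,\tfrac1m)\qquad\text{and}\qquad(0,0),\ (\tfrac1m,0),\ (\tfrac1m,\tfrac1k)$$
both have sides $a$ and $c$ enclosing the angle $\beta$, so both are congruent to $R$. This gives two tilings of the plane with a vertex at any prescribed point:

* the *steep grid*, made of rectangles of width $1/k$ and height $1/m$, cut by their diagonals of slope $1/s$;
* the *shallow grid*, made of rectangles of width $1/m$ and height $1/k$, cut by their diagonals of slope $s$.

A polygon whose boundary runs along the lines of one grid is tileable.

We also write
$$[x,y]=\Big(\frac xm+\frac yk,\ \frac xk+\frac ym\Big).$$
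The vectors $[1,0]$ and $[0,1]$ are the two kinds of diagonal, and both have length $b$. The reflection $\sigma(u,v)=(v,u)$ is an isometry, and it sends $[x,y]$ to $[y,x]$.

The triangle with vertices $[0,0]$, $[tm,0]$, $[0,tk]$ has sides $tmb$, $tkb$ and $t(1/s-s)mk^2=tkb$. So we may take
$$\Theta_t=\{(u,v):\ 0\le u\le t,\ su\le v\le u/s\},$$
with its base on the line $v=su$.

Let $i$ be an integer. A *gate* of the strip $i\le u\le i+1$ is a simple polygonal path across the strip such that:

* $u$ is nondecreasing along it, and it contains no segment of the strip's boundary;
* it runs along the lines of a single steep or shallow grid having a vertex $(i,v_0)$ with $mkv_0\in\mathbb Z$.

**Lemma 4.** Suppose the minimum of $v$ on one gate exceeds the maximum of $v$ on another gate of the same strip by at least $1$. Then the part of the strip between them is tileable.

*Proof.* The maximum $v_1$ on the lower gate is attained at a vertex of its grid. So the region between this gate and the line $v=v_1$ is a union of grid triangles. The same holds for the upper gate and its minimum $v_2$.

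What remains is a rectangle of width $1$ and height $w/(mk)$, with $w\ge mk$ an integer. As $m$ and $k$ are coprime, $w=pm+qk$ with integers $p,q\ge0$. Stack $p$ shallow rows of height $1/k$ and $q$ steep rows of height $1/m$. ∎

Herdt and Zhang [12] used two orientations in this way for tiles with an angle $2\pi/3$.

**Lemma 5.**

(a) Let $t\ge n$ be an integer. Remove from $\Theta_t$ the homothetic copy of $\Theta_n$ at either end of its base. The remaining trapezoid is tileable.

(b) The parallelogram with sides $mb$ and $nkb$ and angle $\alpha+\beta$ is tileable.

*Proof.* (a) Since $\Theta_t$ is isosceles, we may use the corner $[0,0]$. The trapezoid is then the union of its intersections with the strips $i\le u\le i+1$, for $n\le i<t$. By (2), the line $v=i$ cuts such an intersection into a steep-grid polygon above and a shallow-grid polygon below.

(b) The parallelogram is $0\le u\le1$, $su\le v\le su+n(1/s-s)$. Its top and bottom are gates, and Lemma 4 applies by (2). ∎

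## 3. The constructions

### 3.1 The triangle $\Theta_t$

Put $j=3n$ and $h=\lceil n/s\rceil$, and let $t\ge t_0=j+(2n+1)/s$ be an integer. By (2), we have $n+1\le n/s\le h<n/s+1$. Hence
$$n\le hs<n+1,\qquad hs+h<n+1+h<\frac{2n+1}s\le t-j.\tag{3}$$

Translate $\Theta_t$ so that its vertices are
$$O=[-jm,0],\qquad B=[(t-j)m,0],\qquad A=[-jm,tk].$$
Then $BA$ lies on the line $u=t-j$, and $OA$ lies on the line
$$v=u/s+j(1/s-s).\tag{4}$$

Let $Q$ be the point of $OA$ with $u=n$, and define the following points.

| Point | $[x,y]$ | $(u,v)$ |
|---|---|---|
| $D$ | $[0,0]$ | $(0,\ 0)$ |
| $P$ | $[0,nk]$ | $(n,\ n/s)$ |
| $E$ | $[0,hm]$ | $(hs,\ h)$ |
| $G$ | $[nk,hm]$ | $(hs+n/s,\ h+n)$ |
| $G'$ | | $(hs+h,\ h+n)$ |
| $U$ | $[nk,(n+1)m]$ | $((n+1)s+n/s,\ 2n+1)$ |
| $V$ | | $(hs+n/s,\ 2n+1)$ |
| $V'$ | | $(hs+h,\ 2n+1)$ |
| $F$ | $[(2n+1)k,0]$ | $((2n+1)/s,\ 2n+1)$ |

By the inequalities above, each of the lists $O,D,F,B$ and $D,P,E$ and $U,V,V',F$ is collinear in the given order. Consecutive points may coincide.

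Let $\Sigma$ be the staircase that starts at $E$, makes the moves "up 1, then right 1" $n$ times, and then runs right to $G$. Apart from its ends, it lies above the segment $EG$, whose slope is $s<1$.

Let $\Gamma$ be the path that runs from $P$ to $E$, along $\Sigma$ to $G$, and then through $G',V',F$ to $B$. The coordinate $u$ is nondecreasing along $\Gamma$.

We tile six pieces, omitting any that are degenerate.

**Piece 1: the trapezoid $ODPQ$.** The triangle $O,[nm,0],Q$ is a translate of $\Theta_{j+n}$. The piece is obtained by removing the copy $D,[nm,0],P$ of $\Theta_n$, so Lemma 5(a) applies.

**Piece 2: the pentagon $DFUGE$.** Its part $y\le(n+1)m$ is $\sigma(\Theta_{2n+1})$ with a copy of $\Theta_n$ removed at the base vertex $[0,(2n+1)m]$. Lemma 5(a) applies to this part. The rest is $0\le x\le nk$, $(n+1)m\le y\le hm$. It consists of $h-n-1$ parallelograms as in Lemma 5(b).

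**Piece 3: the triangle $UVG$.** It has width $(h-n-1)s$ and height $h-n-1$, so it is a copy of $(h-n-1)mR$.

**Piece 4: the rectangle $VV'G'G$.** Its height is an integer and its width is $(hm-nk)/m$. It is therefore a shallow-grid polygon.

**Piece 5: the polygon between $EG$ and $\Sigma$.** Its boundary runs along the shallow grid through $E$.

**Piece 6: the region between $\Gamma$ and $QA$.** Cut it into strips $i\le u\le i+1$, for $n\le i<t-j$. We check the hypotheses of Lemma 4.

The side $QA$ runs along the steep grid through $O=(-j,-js)$, so it gives a gate in each strip.

From $P$ to $F$, the path $\Gamma$ runs along the steep grid through $D$. Indeed, $PE$ lies on a diagonal of this grid, the horizontal segments have $v\in\mathbb Z$, and the vertical segments have $u\in hs+\mathbb Z\subset\frac1k\mathbb Z$. From $V'$ to $B$, the path runs along the shallow grid through $D$.

By (3), the integer line $u=n+1+h$ separates $V'$ from $F$. Hence $\Gamma$ gives a gate in each strip, once segments on the strip's boundary are ignored.

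It remains to check the distance between the gates. Along $\Gamma$, the function $v-u$ increases from $P$ to $E$, where it equals $h(1-s)$. On the $n$ steps of $\Sigma$ it is at most $h(1-s)+1$, and afterwards it decreases. So in the $i$-th strip,
$$v\le i+2+h(1-s)\quad\text{on }\Gamma .$$
By (4), $v\ge i/s+j(1/s-s)$ on $QA$ in this strip. Since $i/s-h>-1$, the difference of these two bounds is
$$(1-s)(i/s-h)+j(1/s-s)-2>3n(1/s-s)-3.$$
Now $n(1/s-s)\ge3/2$: this follows from (2) if $s\ge1/2$, and it is immediate if $s\le1/2$. So the difference exceeds $1$. Thus $\Gamma$ lies below $QA$, and Lemma 4 tiles every strip.

**The pieces fit.** Each piece is a simple polygon. Orient them all counterclockwise and add their boundaries. The segments $QP$, $DE$, $EG$, $UG$, $VG$, $UF$, $GG'$, $G'V'$ and the path $\Sigma$ are each traversed once in each direction. What remains is $O\to B\to A\to O$. By additivity of winding numbers, the pieces cover $\Theta_t$ and have disjoint interiors. Hence $\Theta_t$ is tileable. ∎

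*Example.* For $(m,k)=(3,7)$, the tile is $(21,40,49)$, and $n=1$, $h=3$, $t_0=10$. With $t=10$, the six pieces contain $600$, $400$, $9$, $28$, $49$ and $2914$ tiles. The total is $4000=10^2\cdot40$.

### 3.2 The triangles $W_t$, $I_t$ and $J_t$

Return $\Theta_t$ to its position in Section 2, and let $t\ge nk/m$ be an integer. Attach a copy of $tkR$ outside the leg from $[0,0]$ to $[0,tk]$, along its side $tkb$ and with its angle $\gamma$ at $[0,0]$. Since $\gamma+(\alpha+\beta)=\pi$, the union is a triangle, namely $W_t$.

We have $\sigma(\Theta_n)=\Theta_t\cap\{v\le n\}$. The base of this triangle is a side of the copy of $nmR$ in the $\gamma$-corner of $tkR$. The union of these two small triangles is a triangle with sides
$$nmc=nka,\qquad nkb,\qquad nkb+nma=nkc.$$
It is a copy of $nkR$, so it is tileable. The rest of $tkR$ keeps its usual tiling.

It remains to tile $\Theta_t\cap\{v\ge n\}$. Its part $u\le n$ is a steep-grid triangle. In each strip $i\le u\le i+1$ with $i\ge n$, the line $v=i$ cuts it into a steep-grid polygon and a shallow-grid polygon (possibly empty), by (2). So $W_t$ is tileable.

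Attaching a second copy of $tkR$ to the other leg of $\Theta_t$ gives $I_t$.

Finally, the base of $\Theta_{tk}$ has length $tab$. Attaching a copy of $tbR$ to it, along the side $tab$, gives $J_t$. So $J_t$ is tileable when $tk\ge t_0$. ∎

## 4. Two obstructions

The first obstruction is a modular version of the signed-length invariants used in [1, 4, 9].

**Lemma 6.** Let a tile have integer sides $p,q,r$, and let $\psi$ be the angle opposite $p$. Suppose that $\psi/\pi$ is irrational, $\gcd(p,qr)=1$ and $p\mid q^2-r^2$. Let $S$ be a side of a triangle $T$ tiled by this tile. If neither angle of $T$ at the ends of $S$ lies in $\mathbb Z\psi+\mathbb Z\pi$, then $p$ divides the length of $S$.

*Proof.* Orient all boundaries counterclockwise, and measure directions from that of $S$. Put $\rho=qr^{-1}\in\mathbb Z/p\mathbb Z$, so that $\rho^2=1$. Define
$$w(i\psi+l\pi)=(-1)^l\rho^i\qquad(i,l\in\mathbb Z),$$
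and put $w=0$ on all other directions. This is well defined because $\psi/\pi$ is irrational, and $w(\theta+\pi)=-w(\theta)$.

For a triangle with integer sides, let $\Phi$ be the sum, over its sides, of the length times $w(\text{direction})$. For each $\theta$, the boundary length in direction $\theta$ minus that in direction $\theta+\pi$ is an integer, and it is additive under dissection. Hence $\Phi(T)$ is the sum of $\Phi$ over the tiles.

In a tile, the side $p$ contributes $0$. The sides $q$ and $r$ have directions $\theta$ and $\theta+\pi\pm\psi$, and together contribute $w(\theta)(q-r\rho^{\pm1})=0$. So $\Phi(T)=0$. By the hypothesis on the angles, $\Phi(T)$ is the length of $S$ modulo $p$. ∎

We now treat two families together. Let $m,k$ be coprime, with $0<m<2k$ and $m\ne k$. Define $\varphi\in(0,\pi/2)$ by $2\cos\varphi=m/k$. Then $\varphi/\pi$ is irrational, because $m/k$ is not an algebraic integer.

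Let $R(m,k)$ be the triangle with sides
$$a=mk,\qquad b=|k^2-m^2|,\qquad c=k^2.$$
These sides are distinct. The opposite angles are
$$(\pi-2\varphi,\ 3\varphi-\pi,\ \pi-\varphi)\ \text{ if }m<k,\qquad(2\varphi,\ \pi-3\varphi,\ \varphi)\ \text{ if }m>k.$$
For $m<k$ this is the tile of Theorem 3, with $\varphi=\alpha+\beta$.

**Proposition 7.** Suppose an isosceles triangle $T$ with base angles $\varphi$ is tiled by $N$ copies of $R(m,k)$. Then $T$ has sides $t(kb,kb,mb)$ for an integer $t$, and
$$N=t^2b,\qquad tb\ge k\min(m,k).$$
In particular, $N\in\mathcal M$.

*Proof.* The sides of $T$ are integers, so they are $\lambda(k,k,m)$ with $\lambda$ an integer. Apply Lemma 6 to the base, with $p=b$ and $\psi=|3\varphi-\pi|$. It gives $b\mid\lambda m$, so $\lambda=tb$. Comparing areas gives $N=\lambda^2km/(ab)=t^2b$.

For the inequality, we adapt Laczkovich's method of following runs of equal sides [9], with a vertex count as in [4].

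*Step 1: counting vertices.* A *vertex* is a corner of some tile. Its *type* $(n_a,n_b,n_c)$ records how many tile angles there are opposite $a$, $b$ and $c$.

At a vertex other than a corner of $T$, these angles sum to $\pi$ or to $2\pi$. Call the vertex *flat* in the first case. Since $\varphi/\pi$ is irrational, the possible types are as follows.

| | Ordinary flat | Special flat | Center (sum $2\pi$) | Others (sum $2\pi$) |
|---|---|---|---|---|
| $m<k$ | $(1,1,1)$ | $(3,2,0)$ | $(0,1,3)$ | $(2,2,2),(4,3,1),(6,4,0)$ |
| $m>k$ | $(1,1,1)$ | $(0,1,3)$ | $(3,2,0)$ | $(2,2,2),(1,2,4),(0,2,6)$ |

The types of the three corners of $T$ add up to the special flat type, because $T$ is not similar to the tile.

Give a vertex the charge $(n_c-n_a)/3$ if $m<k$, and $(n_a-n_c)/3$ if $m>k$. The total charge is zero. Centers have charge $1$. Special flat vertices have charge $-1$, as do the three corners taken together. All other charges are at most $0$. Hence
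$$\#\text{centers}>\#\text{special flat vertices}.\tag{5}$$

*Step 2: $T$ contains a segment of length $rc$, where $rc=pa+qb$ for some integers $r\ge1$ and $p,q\ge0$.*

A *mismatch* at a vertex $V$ is a pair of tiles with a corner at $V$, adjacent along a ray from $V$, exactly one of which has its $c$-side on that ray.

At a flat vertex, the two outermost tile sides lie on a line. Call the vertex a *switch* if exactly one of these two is a $c$-side.

The number of $c$-sides ending at a vertex is $n_a+n_b$. At a center this number is odd, so there is a mismatch. At an ordinary switch it is two, and only one of the two is outermost, so again there is a mismatch.

Start from a mismatch at $V_0$. Follow the consecutive $c$-sides $V_0V_1,\dots,V_{l-1}V_l$ on one side of the ray for as long as possible. The other side of $V_0V_l$ is covered by consecutive tile sides starting at $V_0$, the first of which is not a $c$-side. If one of these ends at some $V_i$ with $i\ge1$, then equating lengths and cancelling $c$-sides proves the claim.

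Suppose this never happens. Then each $V_l$ is interior to a tile side on the other side of the ray, so $V_l$ is a switch. Different mismatches lead to different switches. Otherwise, one of the two mismatches would sit at a point $V_i$ of the other's run, and a side on the other side of the ray would end there. Therefore
$$\#\text{switches}\ge\#\text{mismatches}\ge\#\text{centers}+\#\text{ordinary switches}.$$
So there are at least as many special switches as centers, contradicting (5).

*Step 3: $r\ge m$.* Reducing $rc=pa+qb$ modulo $k$ gives $q=kq'$, and then $rk=pm+q'b$. If $q'=0$, then $m\mid r$. Suppose $q'\ge1$.

* If $m<k$, then $(r-q'k)k=(p-q'm)m$. So $r=q'k+zm$ and $p=q'm+zk$ for some integer $z$. From $p\ge0$ we get $z\ge1-q'$, and so $r\ge m+q'(k-m)$.
* If $m>k$, then similarly $r=zm-q'k$ and $p=zk-q'm$. From $p\ge0$ we get $z\ge q'+1$, and so $r\ge m+q'(m-k)$.

*Step 4: conclusion.* The longest side of $T$ is at least $mc$. That is, $tb\max(m,k)\ge mk^2$, which is the stated inequality.

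Put $d=|k-m|$ and $e=k+m$. Then $b=de$, and
$$tde\ge\min(m,k)^2=(e-d)^2/4.$$
So $e/d\le4t+2\le6t$, and $N=t^2de\in\mathcal M$. ∎

**End of the proof of Theorem 3.** Let $m<k$, and suppose $\Theta_t$ is tiled. Proposition 7 gives $t\ge mk/b$.

The base must contain a $c$-side, by the following argument from [1]. Otherwise each tile along the base would have its obtuse angle $\gamma$ at a division point of the base. No two could use the same point, and there is one more tile than there are division points.

Let $q$ be the number of $b$-sides on the base. Then $(tm-q)b$ is a positive multiple of $k$, so $tm\ge k$.

Finally, (1) gives
$$t_0<\frac{(3+2s)(1+s)}{s(1-s^2)}\le\frac{10}{s(1-s^2)}=10\Big(\frac km+\frac{mk}b\Big).\qquad∎$$

## 5. Proof of Theorem 2

### 5.1 Part (a)

We use the following classification. The list of shapes is Laczkovich's ([8, Theorems 4.1, 5.1, 5.3] and [9, Theorem 3.3]), in the form assembled in [3, §2]. The values of $N$ in case (A) come from [10], [2, §7] and [3, §2]. Commensurability of the sides is [4, Theorem 1.2].

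**Classification.** Suppose $T$ is tiled by $N$ copies of $R$. Then one of the following holds.

* **(A)** $N$ is a sum of two squares, or three or six times a square.
* **(B)** $3\alpha+2\beta=\pi$, and $T$ has one of the five shapes of Section 1.
* **(C)** $R$ has angles $(\varphi,2\varphi,\pi-3\varphi)$, and $T$ is isosceles with base angles $\varphi$.
* **(D)** $\gamma=\pi/3$ or $\gamma=2\pi/3$, and $T$ is equilateral.
* **(E)** $\gamma=2\pi/3$, and $T$ has one of the five shapes in the table below, possibly after exchanging $\alpha$ and $\beta$.

In (B)–(E), the sides of $R$ are commensurable and its angles are not all rational multiples of $\pi$. We scale its sides to be integers with no common factor.

**Case (A).** Either $N\in\mathcal Q$, or $N$ is one of $O(\sqrt x)$ values.

**Case (C), and the shape $\Theta$ in (B).** Here $N\in\mathcal M$ by Proposition 7.

**The other shapes in (B).** By [1], the shapes $W$ and $I$ have $N=t^2(2k^2-m^2)$ and $N=t^2(3k^2-m^2)$ with $t$ an integer. So $N\in\mathcal Q$.

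The shape $J$ has sides $\lambda(c,c,b+c)$ with $\lambda$ an integer. Lemma 6, applied to the base with $p=b$, gives $b\mid\lambda$. Together with Paliy's theorem, this leaves
$$N=t^2N_0,\qquad N_0=b(b+c)\ \text{ or }\ (b+c)(b+2c).\tag{6}$$
Here $N_0\ge k^3(k-m)$. So the number of values $N_0\le y$ is
$$\ll\sum_k\min(k,\ y/k^3)\ll y^{1/2}.$$

**Cases (D) and (E).** Here $c^2=a^2\pm ab+b^2$. The sides are pairwise coprime, and $\alpha/\pi$ and $\beta/\pi$ are irrational. Lemma 6 therefore applies both with $p=a$ and with $p=b$.

In (D) it shows that $ab$ divides the side of $T$, as conjectured in [12]. Hence $N=t^2ab$.

In (E), the law of sines and a comparison of areas give the following table.

| Angles of $T$ | Sides of $T$ | $N$ |
|---|---|---|
| $\alpha,\ \alpha,\ \alpha+3\beta$ | $\lambda(c,\ c,\ a+2b)$ | $\lambda^2(a+2b)/b$ |
| $\alpha,\ \alpha+\beta,\ \alpha+2\beta$ | $\lambda(a,\ c,\ a+b)$ | $\lambda^2(a+b)/b$ |
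| $\alpha,\ 2\beta,\ 2\alpha+\beta$ | $\lambda(ac,\ b(2a+b),\ c(a+b))$ | $\lambda^2(2a+b)(a+b)$ |
| $\alpha,\ 2\alpha,\ 3\beta$ | $\lambda(c^2,\ c(a+2b),\ 3b(a+b))$ | $3\lambda^2(a+2b)(a+b)$ |
| $2\alpha,\ 2\beta,\ \alpha+\beta$ | $\lambda(a(a+2b),\ b(2a+b),\ c^2)$ | $\lambda^2(a+2b)(2a+b)$ |

We have $4c^2=(a+2b)^2+3a^2$. If a prime divided both $c$ and $a+2b$, its square would divide $3a^2$, which is impossible since $\gcd(a,c)=1$. So $c$ is coprime to $a+2b$, and by the same identity to $3$. Likewise $c$ is coprime to $2a+b$. It is also coprime to $a+b$, because $c^2=(a+b)^2-ab$.

Hence each triple in the table has no common factor, and $\lambda$ is an integer.

In the first two rows, the third side has adjacent angles in $\{\pi/3-\beta,\ \pi/3\}$. Lemma 6 with $p=b$ then gives $b\mid\lambda$.

So in all of (D) and (E),
$$N=t^2N_0,\qquad N_0\ge ab,\tag{7}$$
where $t$ is an integer and $N_0$ is one of finitely many polynomials in $a,b$.

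If $ab\le y$, then one of $a,b$, say $a$, is at most $\sqrt y$. Given $a$, the factorization of $(2c)^2-(2b\pm a)^2=3a^2$ leaves $O_\varepsilon(y^\varepsilon)$ choices of $(b,c)$, by the divisor bound. So there are $O_\varepsilon(y^{1/2+\varepsilon})$ values $N_0\le y$.

**Summing up.** The number of $N\le x$ of the form (6) or (7) is
$$\ll_\varepsilon\sum_{t\ge1}(x/t^2)^{1/2+\varepsilon}\ll_\varepsilon x^{1/2+\varepsilon}.\qquad∎$$

### 5.2 Part (b)

The set $\mathcal N$ contains the sums of two squares and is closed under multiplication by squares. It therefore suffices to find one constant for $\mathcal M$ and one for each indefinite form.

**The set $\mathcal M$.** Let $N=t^2de\in\mathcal M$. Write $(4e-d,\ 4e+d)=g(m,k)$ with $m,k$ coprime. Then
$$g^2b=16de,\qquad\frac km\le\frac53,\qquad\frac k{k-m}\le12t+\frac12.$$
By (1), $t_0<68t$. So $\Theta_{68tg}$ is tileable, and it has $(68tg)^2b=272^2N$ tiles.

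**The indefinite forms.** Let $N=\Delta X^2-Y^2>0$, with $\Delta\in\{2,3\}$ and $X>0$. Write $X\sqrt\Delta+Y=\sqrt N\exp\theta$, so that $Y/X=\sqrt\Delta\tanh\theta$. Let $\Omega$ be the open interval of $\theta$ on which this ratio lies between $1/3$ and $1/2$.

Multiplying $X\sqrt\Delta+Y$ by a positive $\eta\in\mathbb Q(\sqrt\Delta)$ of norm $1$ gives a rational representation of $N$, with $\theta$ replaced by $\theta+\log\eta$. These logarithms are dense in $\mathbb R$, because rational points are dense on the conic $p^2-\Delta q^2=1$.

Fix a unit $\eta_0>1$ of norm $1$ in $\mathbb Z[\sqrt\Delta]$. By compactness, finitely many translates $\Omega-\log\eta_i$ cover $\mathbb R/(\log\eta_0)\mathbb Z$. Let $C_\Delta$ be a common denominator of these $\eta_i$. It does not depend on $N$.

Multiplying by a suitable $C_\Delta\eta_i\eta_0^l$, with $l\in\mathbb Z$, gives
$$C_\Delta^2N=g^2(\Delta k^2-m^2)$$
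with positive integers $g,m,k$ such that $\gcd(m,k)=1$ and $1/3<m/k<1/2$. Now $n=1$ and $nk/m<3$. By Theorem 3, applied to $W_{3g}$ or $I_{3g}$, the number $(3C_\Delta)^2N$ is a tile count. ∎

## 6. Proof of Theorem 1

We use two results from number theory.

* **Ford [6].** Let $H(x,y,2y)$ be the number of positive integers up to $x$ with a divisor in $(y,2y]$. Then $H(x,y,2y)\asymp x/L(y)$, uniformly for $3\le y\le\sqrt x$.
* **Bernays [5].** A primitive integral binary quadratic form of nonsquare discriminant represents $O(x/\sqrt{\log x})$ positive integers up to $x$.

Theorem 2 and Bernays's theorem give
$$\mathcal M(x/C^2)\le\mathcal N(x)\le\mathcal M(x)+O\big(x/\sqrt{\log x}\big).$$
Since $\delta<1/2$, it suffices to prove that $\mathcal M(x)\asymp x/L(x)$.

**Lower bound.** Let $\kappa$ be a positive integer, and put $y=\sqrt{x/(4\kappa)}$. If $\kappa$ is a sufficiently large constant, Ford's theorem gives, for large $x$,
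$$H(x,y,2y)-H(x/\kappa,y,2y)\gg x/L(x).$$
Each integer counted on the left is a product $de$ with $x/\kappa<de\le x$ and $y<d\le2y$. Then $1<e/d<4\kappa$, so $\kappa^2de\in\mathcal M$. Hence $\mathcal M(\kappa^2x)\gg x/L(x)$.

**Upper bound.** Consider the elements $N=t^2de\le x$ of $\mathcal M$. Those with $t>\log x$ or $N\le x/\log x$ number $O(x/\log x)$.

For the others, $de\in(Y/2,Y]$ for some $Y=2^{-i}x/t^2$, with $i\ge0$ and $Y\ge x/(\log x)^3$. From $d\le e\le6td$ we get
$$\sqrt{Y/(12t)}<d\le\sqrt Y.$$
For large $x$, this range is covered by $O(\log 2t)$ intervals $(y,2y]$ with $x^{1/3}\le y\le\sqrt Y$. By Ford's theorem, the number of these $N$ is
$$\ll\sum_{t\ge1}\sum_{i\ge0}\frac{x\log 2t}{2^i\,t^2\,L(x)}\ll\frac x{L(x)}.\qquad∎$$

## 7. What remains open

These theorems do not decide membership in $\mathcal N$ for every $N$. The main remaining question is the exact set of $t$ for which the two isosceles families of Proposition 7 can be tiled. By Section 5, an answer would identify all but $O(x/\sqrt{\log x})$ of the tile counts up to $x$.
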